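\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\title{Semistability and Simple Connectivity at Infinity of Groups with a Subcommensurated Subgroup: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an infinite, finitely generated, subcommensurated subgroup of infinite index in a finitely generated group $G$. M. Mihalik proved that $G$ is then 1-ended and semistable at $\infty$, and that $G$ is simply connected at $\infty$ when $H$ is finitely presented and 1-ended. We give a short, self-contained proof. Both conclusions are passed from $H$ to $G$ by one elementary lemma on fixed points of group actions. For semistability, the action is on proper homotopy classes of systems of rays. For simple connectivity at $\infty$, it is on functions that agree outside a finite set. The commensurated case, due to G. Conner and M. Mihalik, is not assumed.
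\end{abstract}

\section{Introduction and Background}

Semistability at $\infty$ is the condition that makes the fundamental group of an end independent of the base ray, and simple connectivity at $\infty$ is a stronger condition that makes this group trivial. Two theorems from the early 1980s derive these conditions from the presence of a normal subgroup.

\begin{theorem}[B. Jackson \cite{J}]\label{J}
Let $1\to H\to G\to K\to 1$ be an exact sequence of infinite finitely presented groups. If one of $H$ and $K$ has one end, then $G$ is simply connected at $\infty$.
\end{theorem}

\begin{theorem}[M. Mihalik \cite{M1}]\label{M1}
Let $1\to H\to G\to K\to 1$ be an exact sequence of infinite groups, with $H$ finitely generated and $G$ finitely presented. Then $G$ is semistable at $\infty$.
\end{theorem}

V. M. Lew \cite{L} extended Theorem \ref{M1} to subnormal subgroups, and J. Profio \cite{P} extended Theorem \ref{J}, for 1-ended $H$, to series $H\lhd N\lhd G$. G. Conner and M. Mihalik \cite{CM} extended both theorems to commensurated subgroups. Here a subgroup $Q$ of $Q'$ is {\it commensurated}, written $Q\prec Q'$, when $Q\cap gQg^{-1}$ has finite index in $Q$ and in $gQg^{-1}$ for every $g\in Q'$. In 2014, Mihalik combined the two directions.

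\begin{theorem}[Main Theorem; M. Mihalik \cite{M}]\label{Main}
Let $G$ be a finitely generated group and let
$$H=Q_0\prec Q_1\prec\cdots\prec Q_k\prec Q_{k+1}=G,$$
where $H$ is infinite, finitely generated and of infinite index in $G$.
\begin{enumerate}
\item[(1)] The group $G$ is 1-ended and semistable at $\infty$.
\item[(2)] If $H$ is finitely presented and 1-ended, then $G$ is simply connected at $\infty$.
\end{enumerate}
\end{theorem}

No finiteness condition is imposed on $Q_1,\ldots,Q_k$. The meaning of the conclusions when $G$ is not finitely presented is recalled in \S 2. For a survey of the subject, see \cite{Man}.

The only earlier proof of Theorem \ref{Main} known to us is that of \cite{M}. It consists of two geometric inductions through finitely generated subgroups of the $Q_i$. These start from the two halves of the main theorem of \cite{CM}, the second of which must first be extended to finitely generated groups. Part (2) also uses part (1) and a lemma on changes of presentation.

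Our proof needs none of these results. It rests on the following principle: if $G$ acts on a set, and each finite index subgroup of $H$ fixes at most one point, then a point fixed by $H$ is fixed by $G$. For part (1), we let $G$ act on a set in which a fixed point is a way of pushing the Cayley graph to infinity. Only the cosets of $H$ then have to be pushed by hand. For part (2), we record the homotopy classes of edge paths in a cocycle defined up to finite error, and use the principle to remove the error. The two parts are independent, and the $Q_i$ are never replaced by finitely generated subgroups.

Several ingredients come from earlier work. Locally finite families of rays, and the patching of homotopies along a ray, go back to Mihalik \cite{M1,M2}. Lemma \ref{Hfix} is a version of the pushing argument along the coset graph in \cite{CM}, and the proof of Lemma \ref{A} adapts a dichotomy from \cite[\S 3]{M}. Spreading a fixed point or a cohomological vanishing statement through weakly normal subgroups is a familiar technique; see J. Peterson and A. Thom \cite{PT} and U. Bader, A. Furman and R. Sauer \cite{BFS}. Lemma \ref{step} is a nonabelian, low degree analogue of a Lyndon--Hochschild--Serre argument, which P. Kropholler \cite{K} developed for commensurated subgroups. The correction of finite errors by means of 1-endedness also appears in Y. Cornulier's study of near actions \cite{C}.

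Section 2 contains the definitions and two algebraic lemmas. Part (1) is proved in \S 3 and part (2) in \S 4.

\section{Definitions and Two Lemmas}

We use only elementary facts about ends and proper maps, for which see \cite{G}. A {\it ray} is a proper map from $[0,\infty)$. Every ray in a connected, locally finite CW complex is properly homotopic to an edge path ray starting at any prescribed vertex. Such a complex is {\it semistable at $\infty$} when rays that determine the same end are always properly homotopic.

Let $S$ be a finite generating set for a group $G$, and let $\Gamma$ be the Cayley graph, which has an edge from $x$ to $xs$ for each $x\in G$ and $s\in S$. Distances are measured in $\Gamma$. For each $g\in G$ fix an $S$-word $w_g$ representing $g$, with $w_s=s$ for $s\in S$. Let $X_n$ be the locally finite complex obtained from $\Gamma$ by attaching, at each vertex, a 2-cell for each relation of length at most $n$.

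\begin{definition}[\cite{M4}]
The group $G$ is {\it semistable at $\infty$} if, for some $S$, attaching 2-cells at every vertex of $\Gamma$ for some finite set of relations yields a complex that is semistable at $\infty$.
\end{definition}

\begin{definition}[\cite{M}]\label{sci}
Let $G$ be a subgroup of a finitely presented group $W$. Take a finite presentation of $W$ whose generators include a generating set $S$ of $G$, and let $Y\supset\Gamma$ be its Cayley 2-complex. Then $G$ is {\it simply connected at $\infty$ in $W$} if for every compact $C\subset Y$ there is a compact $D\subset Y$ such that each edge loop in $\Gamma-D$ is null-homotopic in $Y-C$. A finitely generated, recursively presented group is {\it simply connected at $\infty$} if this holds for each of its embeddings in a finitely presented group.
\end{definition}

We will verify this condition for every $W$ and every such presentation. When $G$ is finitely presented, the choice $W=G$ gives the classical notion.

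From now on, $G$, $H$ and the $Q_i$ are as in Theorem \ref{Main}. We will often use that a finite index subgroup of $Q_i$ meets any subgroup $K\le Q_i$ in a finite index subgroup of $K$.

\begin{lemma}[Fixed Point Lemma]\label{fix}
Let a subgroup $L\le G$ act on a set $\Omega$, and let $H_0\le L$ be a finite index subgroup of $H$. Suppose that each finite index subgroup of $H_0$ fixes at most one point of $\Omega$. If $H_0$ fixes $\omega\in\Omega$, then $L$ fixes $\omega$.
\end{lemma}

\begin{proof}
Put $Q_{-1}=H_0$, so that $Q_{-1}\prec Q_0$. We show by induction on $i\ge -1$ that $L\cap Q_i$ fixes $\omega$. Let $g\in L\cap Q_{i+1}$. The group $K=H_0\cap gQ_ig^{-1}$ has finite index in $H_0$ and fixes $\omega$. It also fixes $g\omega$, because $g^{-1}Kg\le L\cap Q_i$. Hence $g\omega=\omega$.
\end{proof}

The hypothesis that $H$ has infinite index enters only through the next lemma.

\begin{lemma}\label{A}
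There is a finitely generated subgroup $A\le G$ such that $H\prec A$ and $[A:H]=\infty$.
\end{lemma}

\begin{proof}
The elements of $G$ that commensurate $H$ form a subgroup $Z$. If the lemma fails, then $H$ has finite index in $\langle H,K\rangle$ for every finitely generated $K\le Z$. We show by induction that $Q_i\le Z$ for all $i$; the choice $K=G$ then gives a contradiction.

Clearly $Q_0\le Z$. Suppose $Q_i\le Z$ and $g\in Q_{i+1}$. The group $K=gHg^{-1}\cap Q_i$ has finite index in $gHg^{-1}$, so it is a finitely generated subgroup of $Z$. Thus $H\cap K$ has finite index in $K$, and so $H\cap gHg^{-1}$ has finite index in $gHg^{-1}$. The same statement for $g^{-1}$, conjugated by $g$, says that $H\cap gHg^{-1}$ has finite index in $H$. So $g\in Z$.
\end{proof}

Fix such a group $A$. For $a\in A$ there is a finite set $F\subset H$ with
$$H=F^{-1}(H\cap aHa^{-1})=(H\cap aHa^{-1})F.$$
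The first equality shows that $HaH$ is a finite union of left cosets of $H$. The second shows that $H$ lies in a bounded neighborhood of $aH$. Applying this to $a^{-1}$ and translating by $a$, we see that $H$ and $aH$ are at finite Hausdorff distance.

\section{Semistability}

In this section, choose $S$ to contain a generating set of $H$.

A {\it ray system} is a proper map $\rho:G\times[0,\infty)\to\Gamma$ with $\rho(x,0)=x$ for all $x$, where $G$ is discrete. We write $\rho_x$ for the ray $\rho(x,\cdot)$. Two ray systems are {\it equivalent} if they are properly homotopic rel $G\times\{0\}$ in some $X_n$. Let $\Omega$ be the set of equivalence classes $[\rho]$.

If the word $w$ represents $g$, let $w\rho$ be the ray system whose ray at $x$ follows the path labeled $w$ to $xg$ and then follows $\rho_{xg}$. If $w'$ also represents $g$, then the paths labeled $w$ and $w'$ at $1$ are homotopic rel endpoints in some $X_n$. The translates of this one homotopy show that $[w\rho]=[w'\rho]$. Hence $g[\rho]=[w\rho]$ defines a left action of $G$ on $\Omega$.

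For a finite set $T\subset G$, let $\Gamma_T$ be the graph with vertex set $G$ and an edge from $x$ to $xt$ for each $x\in G$ and $t\in T$. Its components correspond to the left cosets of $\langle T\rangle$. Sending each such edge to the path labeled $w_t$ at $x$ defines a proper map $\iota:\Gamma_T\to\Gamma$, which is the inclusion when $T\subset S$. A {\it push of $\Gamma_T$ along $\rho$} is a proper map
$$\Psi:\Gamma_T\times[0,\infty)\to X_n,\qquad \Psi(\cdot,0)=\iota,\qquad \Psi|_{G\times[0,\infty)}=\rho,$$
for some $n$. This is just another description of a fixed point:

\medskip
\noindent $(\ast)$ {\it The group $\langle T\rangle$ fixes $[\rho]$ if and only if there is a push of $\Gamma_T$ along $\rho$.}
\medskip

\noindent Indeed, over the edges labeled $t$, a push is a proper map of $G\times[0,1]\times[0,\infty)$ whose half strip at $x$ has sides $\rho_x$ and $\rho_{xt}$ and bottom labeled $w_t$. Count the bottom as part of the second side, reparametrizing in the same way for every $x$. Such a map then becomes a proper homotopy rel $G\times\{0\}$ from $\rho$ to $w_t\rho$, and conversely. Since $T$ is finite, one $n$ serves for all $t$.

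\begin{lemma}\label{succ}
Let $\Lambda$ be a locally finite graph with no finite component. There is a map $\sigma$, sending each vertex to an adjacent vertex, such that for each vertex $v'$ only finitely many pairs $(v,j)$ with $j\ge0$ satisfy $\sigma^j(v)=v'$.
\end{lemma}

\begin{proof}
Choose a rooted spanning tree in each component, and call a vertex {\it heavy} if it has infinitely many descendants. Each root is heavy, and each heavy vertex has a heavy child. Let $\sigma(v)$ be a heavy child of $v$ if $v$ is heavy, and the parent of $v$ otherwise.

The sequence $v,\sigma(v),\sigma^2(v),\ldots$ moves toward the root until it first meets a heavy vertex $v^*$, and then moves away from the root through heavy vertices. It never repeats a vertex. If it visits $v'$, then $v^*$ lies on the finite path from the root to $v'$. Finally, only finitely many $v$ give the same $v^*$.
\end{proof}

\begin{lemma}\label{unique}
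An infinite finitely generated subgroup of $G$ fixes at most one point of $\Omega$.
\end{lemma}

\begin{proof}
Let $T$ be a finite generating set of the subgroup, and apply Lemma \ref{succ} to $\Gamma_T$. The edge paths through $x,\sigma(x),\sigma^2(x),\ldots$ form a proper map $\tau:G\times[0,\infty)\to\Gamma_T$. Suppose $\langle T\rangle$ fixes $[\rho]$, and let $\Psi$ be a push of $\Gamma_T$ along $\rho$. The map
$$G\times[0,\infty)^2\to X_n,\qquad (x,p,q)\mapsto\Psi(\tau(x,p),q)$$
is a composition of proper maps. It equals $\rho$ where $p=0$, and $\iota\tau$ where $q=0$. Rotating one axis of the quadrant to the other gives a proper homotopy rel $G\times\{0\}$ between them. So $[\rho]=[\iota\tau]$, and $\tau$ was chosen independently of $\rho$.
\end{proof}

\begin{lemma}\label{Hfix}
The group $H$ fixes a point of $\Omega$.
\end{lemma}

\begin{proof}
Let $T\subset S$ generate $H$, and put $\Delta=\Gamma_T\subset\Gamma$. We construct a push of $\Delta$ by repeatedly moving each coset of $H$ into a nearby coset.

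Let $N$ bound the Hausdorff distance between $H$ and $aH$ for all $a$ in a finite generating set of $A$. Let $\Lambda$ be the graph whose vertices are the left cosets of $H$ in $G$, two distinct cosets being adjacent when their Hausdorff distance is at most $N$. Every neighbor of $xH$ meets the $N$-ball about $x$, so $\Lambda$ is locally finite. The component of $xH$ contains $xaH$ for all $a\in A$, so it is infinite. Let $\sigma$ be given by Lemma \ref{succ} for $\Lambda$.

For each $x\in G$, choose a path $\gamma_x$ in $\Gamma$ of length at most $N$ from $x$ to a vertex $\phi(x)$ of the coset $\sigma(xH)$. If $e$ is an edge of $\Delta$ from $x$ to $y$, then $\phi(x)^{-1}\phi(y)$ is one of the finitely many elements of $H$ within $2N+1$ of the identity. So $\phi(x)$ is joined to $\phi(y)$ by a path $\phi(e)$ in $\Delta$ whose length is at most a constant $M$. This defines a map $\phi:\Delta\to\Delta$.

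With $n=2N+M+1$, each loop $(e,\gamma_y,\phi(e)^{-1},\gamma_x^{-1})$ bounds a 2-cell of $X_n$. These cells give a homotopy
$$\Phi:\Delta\times[0,1]\to X_n$$
from the inclusion to $\phi$, in which each vertex $x$ moves along $\gamma_x$. The set $\Phi(e\times[0,1])$ lies in a closed 2-cell containing $e$, so $\Phi$ and $\phi$ are proper. Define
$$\Psi(z,j+u)=\Phi(\phi^j(z),u)\qquad (z\in\Delta,\ \ j=0,1,2,\ldots,\ \ 0\le u\le1).$$

The map $\Psi$ is proper on each $\Delta\times[j,j+1]$. If $C\subset X_n$ is compact, then $\Phi^{-1}(C)$ lies over finitely many components of $\Delta$. Since $\phi^j$ maps the component of $xH$ into that of $\sigma^j(xH)$, Lemma \ref{succ} shows that $\phi^j(\Delta)$ misses these components for all large $j$. Hence $\Psi$ is proper. Its restriction to $G\times[0,\infty)$ is a ray system $\rho$, and $H$ fixes $[\rho]$ by $(\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(1)]
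By Lemmas \ref{unique}, \ref{Hfix} and \ref{fix}, the group $G$ fixes some $[\rho]\in\Omega$. By $(\ast)$ with $T=S$, there is a push $\Psi:\Gamma\times[0,\infty)\to X_n$ along $\rho$. If $r$ is an edge path ray at the vertex $1$, then $(p,q)\mapsto\Psi(r(p),q)$ is a proper map of the quadrant that restricts to $r$ and $\rho_1$ on the two axes. Thus every ray in $X_n$ is properly homotopic to $\rho_1$. So $X_n$ is 1-ended and semistable at $\infty$, and therefore $G$ is too.
\end{proof}

\section{Simple Connectivity at $\infty$}

Assume now that $H$ is finitely presented and 1-ended. Let $\Pi$ be any group, and let $\Pi^G$ be the group of all functions $G\to\Pi$ under pointwise multiplication. The group $G$ acts on $\Pi^G$ by automorphisms, via $(gf)(x)=f(xg)$. ``Almost all'' means all but finitely many, and $f\doteq f'$ means that $f(x)=f'(x)$ for almost all $x$. Note the following.

\medskip
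\noindent $(\ast\ast)$ {\it If $f\doteq f'$, and some infinite subgroup of $G$ fixes both $f$ and $f'$, then $f=f'$.}
\medskip

\noindent This holds because the set where $f$ and $f'$ differ is finite and is a union of left cosets of that subgroup.

An {\it almost cocycle} is a family $c=(c_g)_{g\in G}$ of elements of $\Pi^G$ such that
$$c_{gh}\doteq c_g\cdot(gc_h)\qquad\hbox{for all }g,h\in G.$$
That is, for fixed $g$ and $h$, we have $c_{gh}(x)=c_g(x)c_h(xg)$ for almost all $x$. In particular $c_1\doteq1$. We say that $c$ is {\it trivial on} a subgroup $P$ if there is $b\in\Pi^G$ such that
$$b\cdot c_g\cdot(gb)^{-1}\doteq1\qquad\hbox{for all }g\in P.$$
We may change each $c_g$ on a finite set, or replace every $c_g$ by $b\cdot c_g\cdot(gb)^{-1}$ for one $b\in\Pi^G$. Either operation gives an almost cocycle that is trivial on the same subgroups.

\begin{theorem}\label{cocycle}
Every almost cocycle is trivial on $G$.
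\end{theorem}

We first show how this finishes the proof of the Main Theorem.

\begin{proof}[Proof of Theorem \ref{Main}(2)]
Let $W$, $S$ and $Y\supset\Gamma$ be as in Definition \ref{sci}, and let $C\subset Y$ be compact. In each path component of $Y-C$, choose a base point and a path from it to each vertex of that component. Let $\Pi$ be the direct product of the fundamental groups of the components. Closing up with the chosen paths assigns an element $[\gamma]\in\Pi$ to each edge path $\gamma$ in $Y-C$. This assignment respects concatenation and homotopy rel endpoints in $Y-C$, and a loop $\gamma$ with $[\gamma]=1$ is null-homotopic in $Y-C$.

For $g,x\in G$, let $\gamma$ be the path labeled $w_g$ at $x$. Put $c_g(x)=[\gamma]$ if $\gamma$ misses $C$, and $c_g(x)=1$ otherwise. Since $Y$ is simply connected, the loop labeled $w_gw_hw_{gh}^{-1}$ at $1$ bounds a singular disk. Almost all $G$-translates of this disk miss $C$, so $c$ is an almost cocycle.

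By Theorem \ref{cocycle}, there is $b\in\Pi^G$ such that $c_s(x)=b(x)^{-1}b(xs)$ for almost all $(x,s)\in G\times S$. Let $D$ be the union of $C$ and the finitely many edges for which this fails. Every edge path $\gamma$ in $\Gamma-D$ from $x$ to $y$ then has $[\gamma]=b(x)^{-1}b(y)$. In particular, edge loops in $\Gamma-D$ are null-homotopic in $Y-C$.
\end{proof}

Theorem \ref{cocycle} follows from three lemmas. The first uses that $H$ is finitely presented, and the second that $H$ is 1-ended.

\begin{lemma}\label{base}
Every almost cocycle $c$ is trivial on some finite index subgroup of $H$.
\end{lemma}

\begin{proof}
Let $\langle T\mid R\rangle$ be a finite presentation of $H$. In the graph $\Gamma_T$ of \S 3, give the edge from $x$ to $xt$ the weight $c_t(x)$. Give the reversed edge the inverse weight, and give a path the product of the weights of its edges. If a $T$-word represents $h$, then the path with that label at $x$ has weight $c_h(x)$ for almost all $x$.

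Since $R$ is finite and $c_1\doteq1$, there is a finite union $B$ of left cosets of $H$ outside which every loop labeled by a relator has weight $1$. Then all loops outside $B$ have weight $1$. So there is $b_0\in\Pi^G$ such that every path outside $B$ from $x$ to $y$ has weight $b_0(x)^{-1}b_0(y)$. After replacing $c_g$ by $b_0\cdot c_g\cdot(gb_0)^{-1}$, we may assume that
\begin{equation}\label{offB}
\hbox{for each }h\in H,\qquad c_h(x)=1\ \hbox{ for almost all }x\in G-B.
\end{equation}

It remains to deal with $B$, which we do by moving it off itself. The set $B^{-1}B$ is a finite union of double cosets of $H$, and each of these that meets $A$ is a finite union of left cosets. As $[A:H]=\infty$, there is $a\in A-B^{-1}B$. Then $Ba\cap B=\emptyset$. Put $H_0=H\cap aHa^{-1}$, and define $b(x)=c_a(x)^{-1}$ for $x\in B$ and $b(x)=1$ otherwise.

Let $h\in H_0$. For almost all $x\in B$,
$$b(x)c_h(x)b(xh)^{-1}=c_a(x)^{-1}c_h(x)c_a(xh)=c_a(x)^{-1}c_{ha}(x)=c_{a^{-1}ha}(xa)=1.$$
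The last equality follows from (\ref{offB}), since $a^{-1}ha\in H$ and $xa\notin B$. For almost all $x\notin B$, the left side is $c_h(x)=1$. Thus $c$ is trivial on $H_0$.
\end{proof}

\begin{lemma}\label{correct}
Let $L\le G$ contain a finite index subgroup $H_0$ of $H$, and let $f\in\Pi^G$ satisfy $gf\doteq f$ for all $g\in L$. Then $L$ fixes some $f'\doteq f$.
\end{lemma}

\begin{proof}
The group $L$ acts on the set $\{f':f'\doteq f\}$, and by $(\ast\ast)$ each infinite subgroup fixes at most one point. By Lemma \ref{fix}, it suffices to find a point fixed by $H_0$.

Let $T$ be a finite generating set of $H_0$. The function $f$ takes equal values at the two ends of almost every edge of $\Gamma_T$. So it is constant on almost all components of $\Gamma_T$. Each of the remaining components is a Cayley graph of the 1-ended group $H_0$, so on it $f$ is constant outside a finite set. Changing finitely many values therefore makes $f$ constant on every left coset of $H_0$.
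\end{proof}

\begin{lemma}\label{step}
Suppose $P\prec P'\le G$, where $P$ contains a finite index subgroup of $H$. An almost cocycle $c$ that is trivial on $P$ is trivial on $P'$.
\end{lemma}

\begin{proof}
We may assume that $c_p\doteq1$ for all $p\in P$. For $g\in P'$, the group $P_g=P\cap gPg^{-1}$ has finite index in $P$, and so contains a finite index subgroup of $H$. If $p\in P_g$, then
$$pc_g\doteq c_p\cdot(pc_g)\doteq c_{pg}\doteq c_g\cdot(gc_{g^{-1}pg})\doteq c_g.$$
By Lemma \ref{correct}, we may change each $c_g$, for $g\in P'$, on a finite set so that it is fixed by $P_g$.

Now let $g,h\in P'$. The infinite group
$$P_g\cap P_{gh}=P\cap gPg^{-1}\cap(gh)P(gh)^{-1}$$
is contained in $gP_hg^{-1}$, so it fixes each of $c_{gh}$, $c_g$ and $gc_h$. By $(\ast\ast)$, the identity $c_{gh}=c_g\cdot(gc_h)$ holds exactly.

Choose a representative $x_0$ in each left coset of $P'$, and define $b(x_0g)=c_g(x_0)$ for $g\in P'$. The exact identity gives $b(xh)=b(x)c_h(x)$ for all $x\in G$ and $h\in P'$. So $c$ is trivial on $P'$.
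\end{proof}

\begin{proof}[Proof of Theorem \ref{cocycle}]
By Lemma \ref{base}, an almost cocycle is trivial on a finite index subgroup $H_0$ of $H$. Apply Lemma \ref{step} to each step of the series $H_0\prec Q_0\prec Q_1\prec\cdots\prec Q_{k+1}=G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFS} U. Bader, A. Furman and R. Sauer, {\it Weak notions of normality and vanishing up to rank in $L^2$-cohomology}, arXiv:1206.4793.

\bibitem{CM} G. Conner and M. Mihalik, {\it Commensurated subgroups, semistability and simple connectivity at infinity}, Algebr. Geom. Topol. 14 (2014), 3509--3532.

\bibitem{C} Y. Cornulier, {\it Near actions}, arXiv:1901.05065.

\bibitem{G} R. Geoghegan, {\it Topological Methods in Group Theory}, Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem{J} B. Jackson, {\it End invariants of group extensions}, Topology 21 (1982), 71--81.

\bibitem{K} P. H. Kropholler, {\it A generalization of the Lyndon--Hochschild--Serre spectral sequence with applications to group cohomology and decompositions of groups}, arXiv:math/0503514.

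\bibitem{L} V. M. Lew, PhD dissertation, 1993.

\bibitem{M1} M. Mihalik, {\it Semistability at the end of a group extension}, Trans. Amer. Math. Soc. 277 (1983), 307--321.

\bibitem{M2} M. Mihalik, {\it Ends of double extension groups}, Topology 25 (1986), 45--53.

\bibitem{M4} M. Mihalik, {\it Semistability at $\infty$ of finitely generated groups, and solvable groups}, Topology Appl. 24 (1986), 259--269.

\bibitem{M} M. Mihalik, {\it Semistability and simple connectivity at $\infty$ of finitely generated groups with a finite series of commensurated subgroups}, Algebr. Geom. Topol. 16 (2016), 3615--3640. Section numbers refer to the November 2014 version, arXiv:1411.0651.

\bibitem{Man} M. Mihalik, {\it A manual for ends, semistability and simple connectivity at infinity for groups and spaces}, arXiv:2507.17060.

\bibitem{PT} J. Peterson and A. Thom, {\it Group cocycles and the ring of affiliated operators}, arXiv:0708.4327.

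\bibitem{P} J. Profio, {\it Using subnormality to show the simple connectivity at infinity of a finitely presented group}, Trans. Amer. Math. Soc. 320 (1990), 281--292.

\end{thebibliography}
\end{document}
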